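# Completeness of First-Order Logic in Constructive Type Theory without a Witnessing Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forster, Kirst, and Wehr determined the constructive strength of the completeness theorem for Tarski semantics. Depending on the theories and models allowed, it is equivalent to one of two forms of Markov's Principle, to Excluded Middle, or to Excluded Middle with Weak Kőnig's Lemma. We give a simpler proof of all these equivalences. Its core is that Lindenbaum's construction, run along a suitable enumeration, already produces witnesses for quantifiers. For the converse directions, nine Horn clauses replace a chain of machine reductions, and a theory of literals replaces an encoding of trees.

## 1 Introduction

Gödel's completeness theorem [8] is not constructive. It implies a form of Markov's Principle [13], and over a weak classical base it is equivalent to Weak Kőnig's Lemma [16]. Forster, Kirst, and Wehr [4] located these principles exactly, working in the type theory of Coq. For classical natural deduction in the $\to,\forall,\bot$-fragment, they proved the following equivalences.

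| Completeness for | is equivalent to |
|---|---|
| finite contexts | Markov's Principle for a $\lambda$-calculus ($\mathsf{MP_L}$) |
| enumerable theories | Markov's Principle for Boolean sequences ($\mathsf{MP}$) |
| arbitrary theories | Excluded Middle ($\mathsf{EM}$) |
| arbitrary theories and Boolean-valued truth | $\mathsf{EM}$ and Weak Kőnig's Lemma ($\mathsf{WKL}$) |

Their proof follows Henkin [10] and enlarges a theory by two mechanisms. One accepts a formula whenever this is consistent. The other supplies witnesses for quantifiers, and needs a proof that it preserves consistency. The streamlined proofs of Herbelin and Ilik [11] and of From [7] interleave the two mechanisms but retain both.

The first mechanism suffices. Enumerate the formulas $\varphi_n(x)$, and at stage $n$ accept $\varphi_n(w_n)$ if this is consistent, where $w_n$ is a new variable. Every formula gets its turn, since $x$ need not occur in $\varphi_n$. Witnesses also appear, since $\neg\varphi(w_n)$ can be rejected only if $\forall x.\,\varphi(x)$ is already derivable.

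We carry this out with falsity read as an arbitrary proposition $A$, an idea from [19, 14, 6]. A theory then has a model in this sense exactly if its inconsistency implies $A$. One direction of this statement shows that the principles above suffice. The other shows that $\mathsf{MP_L}$, $\mathsf{MP}$, and $\mathsf{EM}$ are necessary.

**Contributions.** We prove the four equivalences in the generality of [4], including theories with infinitely many free variables (Theorems 13 and 15). The model construction has one kind of step, which never inspects the shape of a formula and preserves consistency by definition. We import only two standard facts of computability theory (Facts 4 and 5), neither of which concerns semantics. The proofs have not been mechanised, and we do not treat the Kripke, algebraic, and dialogue semantics also studied in [4].

**Outline.** Section 2 fixes the setting. Section 3.1 proves model existence and characterises completeness, Section 3.2 treats $\mathsf{WKL}$, and Section 3.3 supplies the case of finite contexts. Section 4 compares the proof with earlier ones.

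## 2 Syntax, Deduction, and Computation

As in [4], the meta-theory is Coq's constructive type theory with its impredicative universe $\mathbb P$ of propositions. We assume no axioms. Sets are predicates, and $\{x\mid X\}$ for a fixed $x$ and a proposition $X$ denotes $\lambda y.\,y=x\land X$. The Booleans $\mathbb B$ are $\mathsf{tt}$ and $\mathsf{ff}$.

### 2.1 First-Order Syntax

A predicate is *decidable* if it has a characteristic function into $\mathbb B$. It is *enumerable* if its members are the proper values of an option-valued function on $\mathbb N$. A *data type* is an enumerable type with decidable equality. A *signature* consists of data types of function and predicate symbols, with their arities.

**Definition 1.** Terms and formulas, with de Bruijn variables $x:\mathbb N$, are given by
$$t::=x\mid f\,\vec t\qquad\qquad \varphi,\psi::=\dot\bot\mid P\,\vec t\mid\varphi\mathbin{\dot\to}\psi\mid\dot\forall\varphi .$$
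We abbreviate $\varphi\mathbin{\dot\to}\dot\bot$ to $\dot\neg\varphi$. A *context* $\Gamma$ is a list of formulas, and a *theory* $\mathcal T$ is a set of formulas.

Formulas again form a data type. We write $\varphi[\sigma]$ for parallel substitution, and $a;\sigma$ for the sequence $a,\sigma\,0,\sigma\,1,\dots$. The shift ${\uparrow}\varphi$ raises all free variables by one, and $\varphi[t]$ means $\varphi[t;\mathsf{id}]$. Under a binder, $(\dot\forall\varphi)[\sigma]=\dot\forall(\varphi[{\Uparrow}\sigma])$, where ${\Uparrow}\sigma:=0;\lambda x.\,{\uparrow}(\sigma\,x)$. We use the usual laws of substitution, in particular
$$({\uparrow}\varphi)[t]=\varphi\qquad\text{and}\qquad\varphi[{\Uparrow}\sigma][t]=\varphi[t;\sigma].$$

### 2.2 Natural Deduction

**Definition 2.** Classical natural deduction, written $\vdash_c$ in [4], has the rules
$$\frac{\varphi\in\Gamma}{\Gamma\vdash\varphi}\,\mathrm C\qquad
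\frac{\Gamma\vdash\dot\bot}{\Gamma\vdash\varphi}\,\mathrm E\qquad
\frac{\Gamma,\varphi\vdash\psi}{\Gamma\vdash\varphi\mathbin{\dot\to}\psi}\,\mathrm{II}\qquad
\frac{\Gamma\vdash\varphi\mathbin{\dot\to}\psi\quad\Gamma\vdash\varphi}{\Gamma\vdash\psi}\,\mathrm{IE}$$
$$\frac{{\uparrow}\Gamma\vdash\varphi}{\Gamma\vdash\dot\forall\varphi}\,\mathrm{AI}\qquad
\frac{\Gamma\vdash\dot\forall\varphi}{\Gamma\vdash\varphi[t]}\,\mathrm{AE}\qquad
\frac{}{\Gamma\vdash((\varphi\mathbin{\dot\to}\psi)\mathbin{\dot\to}\varphi)\mathbin{\dot\to}\varphi}\,\mathrm P$$
For a theory, $\mathcal T\vdash\varphi$ means that $\Gamma\vdash\varphi$ for some context $\Gamma\subseteq\mathcal T$.

**Fact 3.**
1. Derivability is preserved by weakening and substitution, and the rules other than (AI) carry over to theories.
2. If $\mathcal T,\dot\neg\varphi\vdash\dot\bot$, then $\mathcal T\vdash\varphi$.
3. If $\mathcal T\vdash\varphi[x]$ and $x$ is free neither in $\mathcal T$ nor in $\dot\forall\varphi$, then $\mathcal T\vdash\dot\forall\varphi$.

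*Proof.* (1) Weakening and substitution are by induction on derivations. For the latter, (AI) uses $({\uparrow}\Gamma)[{\Uparrow}\sigma]={\uparrow}(\Gamma[\sigma])$ and (AE) uses $\varphi[t][\sigma]=\varphi[{\Uparrow}\sigma][t[\sigma]]$. For theories, (IE) concatenates contexts. Rule (II) uses that a list contained in $\mathcal T,\varphi$ is contained in $\Gamma,\varphi$ for some $\Gamma\subseteq\mathcal T$.

(2) Rules (E) and (II) give $\mathcal T\vdash\dot\neg\varphi\mathbin{\dot\to}\varphi$. Apply (P).

(3) Let $\Gamma\subseteq\mathcal T$ derive $\varphi[x]$. Substitute $0$ for $x$ and $y+1$ for every other variable $y$. The result is ${\uparrow}\Gamma\vdash\varphi$, so (AI) applies. ∎

### 2.3 Computability

The call-by-value $\lambda$-calculus $\mathsf L$ [5] has terms $s,t::=n\mid s\,t\mid\lambda s$. Its substitution is given by
$$k^k_u=u,\qquad n^k_u=n\ \ (n\ne k),\qquad(s\,t)^k_u=s^k_u\,t^k_u,\qquad(\lambda s)^k_u=\lambda(s^{k+1}_u),$$
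and its evaluation relation is defined inductively by
$$\frac{}{\lambda s\triangleright\lambda s}\qquad\qquad\frac{s\triangleright\lambda u\quad t\triangleright v\quad u^0_v\triangleright w}{s\,t\triangleright w}.$$
The halting predicate is $\mathcal E s:=\exists t.\,s\triangleright t$. Calling $X:\mathbb P$ *stable* if $\neg\neg X\to X$, we consider three principles:

- $\mathsf{MP_L}$ says that $\mathcal Es$ is stable for every $s$.
- $\mathsf{MP}$ says that $\exists n.\,f\,n=\mathsf{tt}$ is stable for every $f:\mathbb N\to\mathbb B$.
- $\mathsf{EM}$ says that $X\lor\neg X$ for every $X$, or equivalently that every proposition is stable.

The first imported fact is the arithmetisation of proof checking [9].

**Fact 4.** From $\Gamma$ and $\varphi$ one can construct $c_{\Gamma,\varphi}:\mathbb N\to\mathbb B$ such that $\Gamma\vdash\varphi$ iff $\exists n.\,c_{\Gamma,\varphi}\,n=\mathsf{tt}$. For a finite signature, $c_{\Gamma,\varphi}$ can be taken primitive recursive.

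Here $n$ codes a list of sequents ending in $\Gamma\vdash\varphi$, each annotated with the rule instance that derives it from earlier ones. The check consists of structural recursions over the operations of the signature. For a finite signature those operations are finite tables.

**Fact 5** (Larchey-Wendling and Forster [15]). For every $\mu$-recursive algorithm and input there is an $\mathsf L$-term $s$ such that $\mathcal Es$ iff the algorithm terminates on that input.

## 3 Models and Completeness

Completeness, model existence, and compactness are understood as statements about all signatures.

### 3.1 Tarski Semantics

**Definition 6.** A *model* $\mathcal M$ consists of a type $D$, functions $f^{\mathcal M}:D^{|f|}\to D$, and predicates $P^{\mathcal M}:D^{|P|}\to\mathbb P$. An *assignment* $\rho:\mathbb N\to D$ extends to an evaluation $\hat\rho$ of terms. For a proposition $A$, satisfaction is defined by
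$$\begin{aligned}
\mathcal M\vDash^A_\rho\dot\bot&:=A, &\qquad \mathcal M\vDash^A_\rho\varphi\mathbin{\dot\to}\psi&:=(\mathcal M\vDash^A_\rho\varphi)\to(\mathcal M\vDash^A_\rho\psi),\\
\mathcal M\vDash^A_\rho P\,\vec t&:=P^{\mathcal M}(\hat\rho\,\vec t\,), & \mathcal M\vDash^A_\rho\dot\forall\varphi&:=\forall a:D.\ \mathcal M\vDash^A_{a;\rho}\varphi .
\end{aligned}$$

- $\mathcal M$ is *$A$-classical* if it satisfies, under all assignments, all instances of (P) and of $\dot\bot\mathbin{\dot\to}\varphi$.
- An *$A$-model of $\mathcal T$* is an $A$-classical model with an assignment satisfying all members of $\mathcal T$.
- $\mathcal T$ is *$A$-consistent* if $\mathcal T\vdash\dot\bot$ implies $A$.

For $A=\bot$ these are the standard notions, and we speak of *classical models* and *consistent* theories. We write $\mathcal T\vDash\varphi$ if all classical models of $\mathcal T$ satisfy $\varphi$. *Completeness* for $\mathcal T$ means that $\mathcal T\vDash\varphi$ implies $\mathcal T\vdash\varphi$ for all $\varphi$.

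**Fact 7** (Soundness). If $\mathcal T\vdash\varphi$, then every $A$-model of $\mathcal T$ satisfies $\varphi$.

*Proof.* Induction on formulas shows that $\mathcal M\vDash^A_\rho\psi[\sigma]$ iff $\mathcal M\vDash^A_{\hat\rho\circ\sigma}\psi$. Now use induction on the derivation, for all $\rho$ at once. This equivalence handles (AI) and (AE), being $A$-classical handles (E) and (P), and the other rules are immediate. ∎

Write $\neg_AX$ for $X\to A$, and call $X$ *$A$-stable* if $\neg_A\neg_AX\to X$. Every proposition $\neg_AY$ is $A$-stable. The *atoms* of $\mathcal M$ are the propositions $P^{\mathcal M}\vec a$.

**Fact 8.** A model with $A$-stable atoms is $A$-classical. A classical model that has an assignment has stable atoms.

*Proof.* The proposition $A$ is $A$-stable, and $A$-stability is preserved by adding premises and universal quantifiers. Hence all formulas denote $A$-stable propositions. Any such proposition follows from $A$, which gives $\dot\bot\mathbin{\dot\to}\varphi$. For (P), let $X$ and $Y$ be $A$-stable with $(X\to Y)\to X$. To prove $X$, assume $X\to A$. Then $X\to Y$, hence $X$, hence $A$.

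For the second claim, $P^{\mathcal M}\vec a$ is the meaning of $P(0,\dots,|P|-1)$ under the assignment $\vec a;\rho$. Apply (P) to this formula with $\psi:=\dot\bot$. ∎

The next lemma is the core of the proof.

**Lemma 9.** Let $\mathcal T$ be $A$-consistent with only even free variables. There is a theory $\Omega\supseteq\mathcal T$ such that

1. $\Omega\vdash\dot\bot$ iff $A$;
2. $\Omega\vdash\varphi\mathbin{\dot\to}\psi$ iff $\Omega\vdash\varphi$ implies $\Omega\vdash\psi$;
3. $\Omega\vdash\dot\forall\varphi$ iff $\Omega\vdash\varphi[t]$ for all terms $t$.

*Proof.* Enumerate all formulas as $\varphi_0,\varphi_1,\dots$. Put $\theta_n:=\varphi_n[w_n]$, where $w_n$ is the least odd number exceeding all free variables of $\varphi_n,\theta_0,\dots,\theta_{n-1}$. Define
$$\Omega_0:=\mathcal T,\qquad\Omega_{n+1}:=\Omega_n\cup\{\theta_n\mid\Omega_n,\theta_n\text{ is $A$-consistent}\},\qquad\Omega:=\bigcup_n\Omega_n .$$

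A context contained in $\Omega_{n+1}$ is contained in $\Omega_n,\theta_n$. Going through its members, we either find them all in $\Omega_n$ or obtain a proof that $\Omega_n,\theta_n$ is $A$-consistent. So all stages are $A$-consistent by induction, and hence so is their increasing union $\Omega$.

We may reason about $\Omega$ by contradiction:
$$\text{if }\Omega\vdash\dot\neg\chi\text{ implies }A,\text{ then }\Omega\vdash\chi.\tag{$*$}$$
Indeed, choose $n$ with $\varphi_n={\uparrow}\chi$, so that $\theta_n=\chi$. If $\Omega_n,\chi\vdash\dot\bot$, then $\Omega\vdash\dot\neg\chi$ and hence $A$. Thus $\chi\in\Omega_{n+1}$.

From left to right, the three claims are $A$-consistency, (IE), and (AE). From right to left, (1) is immediate from $(*)$. For (2) and (3), by $(*)$ and (1), it suffices to assume that $\Omega$ derives the negated formula and to show $\Omega\vdash\dot\bot$.

(2) Assume $\Omega\vdash\dot\neg(\varphi\mathbin{\dot\to}\psi)$. Since $\dot\neg\varphi\vdash\varphi\mathbin{\dot\to}\psi$, Fact 3(2) gives $\Omega\vdash\varphi$. By hypothesis $\Omega\vdash\psi$, so $\Omega\vdash\varphi\mathbin{\dot\to}\psi$ and $\Omega\vdash\dot\bot$.

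(3) Assume $\Omega\vdash\dot\neg\dot\forall\varphi$. Choose $n$ with $\varphi_n=\dot\neg\varphi$, so that $\theta_n=\dot\neg\varphi[w_n]$. The variable $w_n$ is free neither in $\Omega_n$ nor in $\dot\forall\varphi$. By Fact 3(2) and (3),
$$\Omega_n,\theta_n\vdash\dot\bot\ \Longrightarrow\ \Omega_n\vdash\varphi[w_n]\ \Longrightarrow\ \Omega_n\vdash\dot\forall\varphi\ \Longrightarrow\ \Omega\vdash\dot\bot\ \Longrightarrow\ A .$$
This is the condition for accepting $\theta_n$, so $\dot\neg\varphi[w_n]\in\Omega$. By hypothesis $\Omega\vdash\varphi[w_n]$, and therefore $\Omega\vdash\dot\bot$. ∎

The three claims mirror the three non-atomic clauses of Definition 6, so derivability from $\Omega$ is a satisfaction relation.

**Theorem 10** (Model existence). A theory has an $A$-model iff it is $A$-consistent.

*Proof.* From left to right, this is Fact 7. Conversely, let $\mathcal T$ be $A$-consistent and put $\delta\,x:=2x$. Then $\mathcal T[\delta]$ is $A$-consistent, because substituting $\lfloor x/2\rfloor$ for each $x$ turns a derivation of $\dot\bot$ from $\mathcal T[\delta]$ into one from $\mathcal T$. Extend $\mathcal T[\delta]$ to $\Omega$ by Lemma 9.

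Let $\mathcal M$ have the terms as its domain, with $f^{\mathcal M}\vec t:=f\,\vec t$ and $P^{\mathcal M}\vec t:=(\Omega\vdash P\,\vec t\,)$. Assignments are now substitutions, and $\hat\sigma\,t=t[\sigma]$. Induction on $\varphi$, for all $\sigma$ at once, gives
$$\mathcal M\vDash^A_\sigma\varphi\quad\text{iff}\quad\Omega\vdash\varphi[\sigma].\tag{$\dagger$}$$
The atomic case holds by definition. The others are the claims of Lemma 9, with $\varphi[{\Uparrow}\sigma][t]=\varphi[t;\sigma]$ used for the quantifier. By $(\dagger)$, $\mathcal M$ is $A$-classical and satisfies $\mathcal T$ under $\delta$. ∎

**Corollary 11.** For all $\mathcal T$ and $\varphi$, if $\mathcal T\vDash\varphi$ then $\neg\neg(\mathcal T\vdash\varphi)$.

*Proof.* If $\mathcal T\nvdash\varphi$, then $\mathcal T,\dot\neg\varphi$ is consistent by Fact 3(2). It therefore has a classical model, which contradicts $\mathcal T\vDash\varphi$. ∎

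Taking $A:=(\mathcal T\vdash\varphi)$ instead, $\mathcal T,\dot\neg\varphi$ always has an $A$-model, and $A$ holds if that model satisfies $\varphi$. This recovers the assumption-free completeness for exploding models in [4].

The necessity of all three logical principles follows one pattern.

**Lemma 12.** Suppose that $\mathcal T$ has an $A$-model and that $A$ implies $\mathcal T\vDash\dot\bot$. Then completeness for $\mathcal T$ makes $A$ stable.

*Proof.* The statement $\mathcal T\vDash\dot\bot$ says that $\mathcal T$ has no classical model. Being a negation, it already follows from $\neg\neg A$. Completeness then gives $\mathcal T\vdash\dot\bot$, and soundness in the $A$-model gives $A$. ∎

**Theorem 13.** Completeness holds

1. for all finite contexts iff $\mathsf{MP_L}$ holds;
2. for all enumerable theories iff $\mathsf{MP}$ holds;
3. for all theories iff $\mathsf{EM}$ holds.

*Proof.* Claim (1) is proved in Lemmas 16 and 17 below.

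For sufficiency in (2) and (3), Corollary 11 leaves us to show that $\mathcal T\vdash\varphi$ is stable. Under $\mathsf{EM}$ this is trivial. For enumerable $\mathcal T$, let $\Gamma_k$ list the formulas enumerated in the first $k$ steps. Then $\mathcal T\vdash\varphi$ iff $\exists k\,n.\ c_{\Gamma_k,\varphi}\,n=\mathsf{tt}$. After pairing $k$ and $n$, this is stable by $\mathsf{MP}$.

For necessity, apply Lemma 12 to the theory $\{\dot\bot\mid A\}$, which is also the test theory of [4]. If $A$ holds, it has no classical model. The one-point model with all atoms true is an $A$-model of it by Fact 8. This gives (3). It also gives (2), since the theory is enumerable when $A$ is $\exists n.\,f\,n=\mathsf{tt}$. ∎

### 3.2 Decidable Models and Weak Kőnig's Lemma

We next require truth to be given by a Boolean function.

**Definition 14.** A classical model is *decidable* if $P^{\mathcal M}\vec a$ is decidable as a predicate of $P$ and $\vec a$. It is *omniscient* if $\mathcal M\vDash^\bot_\rho\varphi$ is decidable as a predicate of $\rho$ and $\varphi$.

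A *tree* is a prefix-closed set of Boolean lists containing the empty list. It need not be decidable. $\mathsf{WKL}$ says that for every tree $\tau$ with arbitrarily long members there is $f:\mathbb N\to\mathbb B$ with $[f\,0,\dots,f\,n]\in\tau$ for all $n$.

An omniscient model with an assignment is decidable, because its atoms are meanings of formulas, as in the proof of Fact 8.

**Theorem 15.** Let $C$ stand for either "decidable" or "omniscient". The following are equivalent, where $\mathcal T$ ranges over all theories.

1. If all $C$ models of $\mathcal T$ satisfy $\varphi$, then $\mathcal T\vdash\varphi$.
2. $\mathsf{EM}$ holds, and every consistent $\mathcal T$ has a $C$ model.
3. $\mathsf{EM}$ holds, and $\mathcal T$ has a $C$ model whenever every context $\Gamma\subseteq\mathcal T$ has one.
4. $\mathsf{EM}$ and $\mathsf{WKL}$ hold.
5. All predicates on data types are decidable.

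*Proof.* Note that (5) for the unit type gives $\mathsf{EM}$.

(5)→(1). Suppose $\mathcal T\nvdash\varphi$, and take the classical model of $\mathcal T,\dot\neg\varphi$ built in Theorem 10. By (5), derivability from $\Omega$ is decidable, so this model is omniscient by $(\dagger)$. This contradicts the premise of (1), and $\mathsf{EM}$ gives $\mathcal T\vdash\varphi$.

(1)→(2). Since $C$ models are classical, (1) implies completeness, and hence $\mathsf{EM}$ by Theorem 13(3). A theory without a $C$ model derives $\dot\bot$ by (1). So by $\mathsf{EM}$ every consistent theory has one.

(2)→(3). If all contexts in $\mathcal T$ have classical models, then $\mathcal T$ is consistent by soundness.

(3)→(5). Let $p$ be a predicate on a data type $X$. Take a nullary predicate symbol $P_x$ for each $x:X$, and put
$$\mathcal T:=\bigcup_{x:X}\big(\{P_x\mid p\,x\}\cup\{\dot\neg P_x\mid\neg p\,x\}\big).$$
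For a context $\Gamma\subseteq\mathcal T$, interpret $P_x$ over a one-point domain by the decidable proposition $P_x\in\Gamma$. This model is classical by Fact 8. It is omniscient, since quantifiers are vacuous and the connectives are decided by truth tables. It satisfies $\Gamma$, since $P_x$ and $\dot\neg P_x$ cannot both belong to $\mathcal T$.

By (3), $\mathcal T$ has a decidable model. There $P_x$ is true if $p\,x$ and false if $\neg p\,x$. By $\mathsf{EM}$, the decider for its atoms decides $p$.

(5)→(4). Let $\tau$ be a tree with arbitrarily long members. Call a list *good* if it has arbitrarily long extensions in $\tau$. The empty list is good. By $\mathsf{EM}$, a good list has a good child, since length bounds for both children would give one for the parent. By (5), goodness has a decider $g$. Define $f$ recursively by $f\,n:=g\,[f\,0,\dots,f(n-1),\mathsf{tt}]$. All initial segments of $f$ are good by induction, and so lie in $\tau$.

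(4)→(5). We argue as in [4]. For $q:\mathbb N\to\mathbb P$, consider the tree of lists $u$ such that $u_i=\mathsf{tt}\leftrightarrow q\,i$ for all $i<|u|$. By $\mathsf{EM}$ and induction it has members of every length, and any path through it decides $q$.

For $p$ on a data type $X$, let $q\,n$ say that the enumerator of $X$ returns a member of $p$ at $n$. To decide $p\,x$, find an index $n$ of $x$ and decide $q\,n$. The index is found by linear search, which is definable without axioms for a satisfiable decidable predicate on $\mathbb N$. ∎

The theory used in (3)→(5) is closed. Restricting (2) and (3) to closed theories therefore gives equivalent statements.

### 3.3 Markov's Principle and Finite Contexts

It remains to prove Theorem 13(1). The operations of a signature need not be provably computable in $\mathsf L$, so we first discard the symbols that are not used.

**Lemma 16.** $\mathsf{MP_L}$ implies completeness for finite contexts.

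*Proof.* Let $\Gamma\vDash\varphi$, and let $\Sigma_0$ be the finite signature of symbols occurring in $\Gamma$ and $\varphi$. Membership in $\Sigma_0$ is decidable. So a classical $\Sigma_0$-model with assignment $\rho$ extends to the whole signature: give the other function symbols the constant value $\rho\,0$, and make the other predicates true. The extension is classical by both parts of Fact 8, and it agrees with the original on $\Sigma_0$-formulas.

Thus $\Gamma\vDash\varphi$ holds over $\Sigma_0$, and Corollary 11 gives $\neg\neg(\Gamma\vdash\varphi)$ over $\Sigma_0$. By Fact 4, this derivability is equivalent to the termination of a $\mu$-recursive search. By Fact 5, it is equivalent to $\mathcal Es$ for some $s$. So $\mathsf{MP_L}$ gives a derivation over $\Sigma_0$, which is also one over the original signature. ∎

For the converse, we transcribe the definition of $\mathsf L$ into first-order logic.

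**Lemma 17.** Completeness for finite contexts implies $\mathsf{MP_L}$.

*Proof.* Take a constant $\mathsf z$, unary function symbols $\mathsf S,\mathsf{var},\mathsf{lam}$, a binary function symbol $\mathsf{app}$, and predicate symbols $\mathsf{Ne},\mathsf{Sub},\mathsf{Ev}$. Let $H$ consist of the universal closures of the following nine clauses, written with named variables:
$$\begin{gathered}
\mathsf{Ne}(\mathsf z,\mathsf Sk)\qquad\mathsf{Ne}(\mathsf Sn,\mathsf z)\qquad\mathsf{Ne}(n,k)\mathbin{\dot\to}\mathsf{Ne}(\mathsf Sn,\mathsf Sk)\\[4pt]
\mathsf{Sub}(\mathsf{var}\,k,k,u,u)\qquad\mathsf{Ne}(n,k)\mathbin{\dot\to}\mathsf{Sub}(\mathsf{var}\,n,k,u,\mathsf{var}\,n)\\
\mathsf{Sub}(s,k,u,s')\mathbin{\dot\to}\mathsf{Sub}(t,k,u,t')\mathbin{\dot\to}\mathsf{Sub}(\mathsf{app}\,s\,t,k,u,\mathsf{app}\,s'\,t')\\
\mathsf{Sub}(s,\mathsf Sk,u,s')\mathbin{\dot\to}\mathsf{Sub}(\mathsf{lam}\,s,k,u,\mathsf{lam}\,s')\\[4pt]
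\mathsf{Ev}(\mathsf{lam}\,s,\mathsf{lam}\,s)\\
\mathsf{Ev}(s,\mathsf{lam}\,u)\mathbin{\dot\to}\mathsf{Ev}(t,v)\mathbin{\dot\to}\mathsf{Sub}(u,\mathsf z,v,r)\mathbin{\dot\to}\mathsf{Ev}(r,w)\mathbin{\dot\to}\mathsf{Ev}(\mathsf{app}\,s\,t,w)
\end{gathered}$$
Write $\underline n:=\mathsf S^n\mathsf z$. Encode $\mathsf L$-terms by $\overline n:=\mathsf{var}\,\underline n$, $\overline{s\,t}:=\mathsf{app}\,\overline s\,\overline t$, and $\overline{\lambda s}:=\mathsf{lam}\,\overline s$. Given an $\mathsf L$-term $s_0$, we check the hypotheses of Lemma 12 for
$$A:=\mathcal Es_0\qquad\text{and}\qquad\Gamma:=H,\ \dot\forall y.\,\dot\neg\mathsf{Ev}(\overline{s_0},y).$$

*If $A$ holds, then $\Gamma\vDash\dot\bot$.* Every model of $H$ satisfies

- $\mathsf{Ne}(\underline n,\underline k)$ whenever $n\ne k$, by induction on $n$ and cases on $k$;
- $\mathsf{Sub}(\overline s,\underline k,\overline u,\overline{s^k_u})$, by induction on $s$ for all $k$;
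- $\mathsf{Ev}(\overline s,\overline t)$ whenever $s\triangleright t$, by induction on the evaluation.

So if $s_0\triangleright t$, no classical model of $H$ satisfies the last formula of $\Gamma$.

*$\Gamma$ has an $A$-model.* Take the $\mathsf L$-terms as the domain, with variables also serving as numbers. Put $\#d:=n$ if $d$ is the variable $n$, and $\#d:=0$ otherwise. Interpret $\mathsf z$, $\mathsf S\,d$, and $\mathsf{var}\,d$ as the variables $0$, $\#d+1$, and $\#d$. Interpret $\mathsf{app}$ and $\mathsf{lam}$ as application and abstraction. Then $\overline s$ denotes $s$. Consider the readings
$$\mathsf{Ne}(d,e):\ \#d\ne\#e,\qquad\mathsf{Sub}(s,k,u,r):\ s^{\#k}_u=r,\qquad\mathsf{Ev}(s,t):\ s\triangleright t .$$
Under these readings, the first three clauses are true statements about numbers. The other six are the defining equations and rules of Section 2.3.

Now interpret each predicate symbol by $\neg_A\neg_A$ of its reading. The resulting model is $A$-classical by Fact 8. It satisfies $H$, because $B_1\to\dots\to B_m\to B$ constructively implies
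$$\neg_A\neg_AB_1\to\dots\to\neg_A\neg_AB_m\to\neg_A\neg_AB .$$
The last formula of $\Gamma$ means $\forall t.\ \neg_A\neg_A(s_0\triangleright t)\to A$. This holds because $s_0\triangleright t$ implies $A$.

By Lemma 12, $\mathcal Es_0$ is stable. ∎

This completes the proof of Theorem 13.

## 4 Discussion

The table shows what replaces each of the longer arguments in [4].

| Task | In [4] | Here |
|---|---|---|
| Witnesses | Henkin axioms, and their elimination from derivations | The choice of enumeration |
| Free variables | New constants, with translations between signatures | The substitution $x\mapsto2x$ |
| Sufficiency of $\mathsf{MP_L}$ | Translation to intuitionistic logic, and Kripke completeness to change the signature | Discarding unused symbols |
| Necessity of $\mathsf{MP_L}$ | Reductions through multi-tape machines, single-tape machines, and Post's correspondence problem | Nine Horn clauses |
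| Necessity of $\mathsf{WKL}$ | Disjunctive normal forms for the levels of a possibly undecidable tree | A theory of literals and a greedy path |

Both proofs rely on implementing proof search in $\mathsf L$. Some constructions in [4] also yield side results that we do not pursue, such as completeness for the $\dot\bot$-free calculus and a statement about decidable trees.

### 4.1 Related Work

Theorems 13 and 15 are due to Forster, Kirst, and Wehr [4]. We keep their route through doubly negated completeness, their theory $\{\dot\bot\mid A\}$, and their argument for (4)→(5). Cohen et al. [2] revisit the link between completeness and Markov's Principle and separate variants of the latter.

The closest constructive relative of Lemma 9 is the proof of Herbelin and Ilik [11], on which [4] builds. From these two papers we take the device of making relative consistency a condition of membership, so that it is never decided. Using spare variables as witnesses also occurs in [11]. That construction has separate steps for implications and for Henkin axioms, and removes the latter from derivations by the drinker principle.

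The closest classical relative is the one-pass construction in Smullyan's book [18], formalised by From [7]. It recognises formulas that need a witness, adds a second formula for each, and proves that doing so preserves consistency. Lemma 9 has no such step. All that remains of it is one use of Fact 3(3). We know of no earlier source for this arrangement, although an observation this elementary may be folklore.

Models with a non-empty reading of falsity go back to Veldman [19] and Krivine [14]; see also [1]. Fact 8 is a semantic form of the negative translation combined with Friedman's replacement of falsity [6]. Deriving Markov's Principle by describing computations in first-order logic is the argument of Gödel and Kreisel [13]. In [4] it is carried out through the reduction in [3]. Expressing inductive definitions by Horn clauses is classical [17], and applying this directly to $\mathsf L$ is what removes the intermediate machines. Theories of literals guarded by meta-level propositions are also known, for instance from the analysis of disjunction by Herbelin and Kirst [12].

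### 4.2 Future Work

A natural next step is to mechanise these proofs in the library accompanying [4]. It would also be interesting to see whether the enumeration of Lemma 9 simplifies the analysis of disjunction and existential quantification under assumptions weaker than $\mathsf{EM}$.
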